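# Smooth but Singular Behavior of Anderson Localized Wavefunctions for the Infinite Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically what becomes of the singularity of the two-site Anderson model in the thermodynamic limit. For the uniform distribution, and for bounded distributions with power-law edges, the averaged inverse participation ratio (IPR) of the infinite chain is infinitely differentiable at every disorder strength. The slope discontinuity therefore does not survive, but a singularity does. For uniform disorder of every sufficiently large width $w$, the IPR and the density of states (DOS) are non-analytic at $E=\pm(\sqrt{w^2+4}-w/2)$. Near these energies their $k$-th derivatives reach the size $\exp[\kappa k^2/2+O(k)]$, where $2\sinh\kappa=w$. We also obtain the limiting shape of the rounded corner at large $w$.

## I. Introduction

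Johri and Bhatt [1] found numerically that, for bounded disorder, the ensemble-averaged IPR $I(E)$ of the Anderson model turns down abruptly at an energy inside the band. In a second paper [2] they solved the two-site model. For uniform disorder of width $w$, both $I(E)$ and the DOS $\rho(E)$ of that model have a slope discontinuity at $E_2=\sqrt{w^2/4+1}$. Ujfalusi and Varga [3] obtained the same energy and treated three sites by Monte Carlo integration, and Ref. [4] added interactions to the two-site problem. Finite-size data led the authors of Ref. [2] to surmise that the singularity survives in the infinite chain. They left an analytical decision open.

The rigorous results on the infinite chain known to us concern the DOS. It is analytic around the band center for large $w$ [5]. It is also infinitely differentiable at all energies for a class of distributions that includes the uniform one [6,7]. These results do not apply to the IPR, which is not determined by the averaged one-particle Green's function. They also do not say whether analyticity fails anywhere inside the band.

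Here we show that the IPR of the infinite chain has no discontinuity in any derivative. We then show that at large uniform disorder it nevertheless has an essential singularity, and we find its position and strength. The position is the bound-state energy of one site at $+w/2$ in a chain whose other sites are all at $-w/2$.

Several ideas are borrowed. Trading an energy derivative for a shift of all site energies goes back to Wegner [8]. Dolai, Krishna and Mallick [9] combined it with exponential convergence in the volume to treat the DOS for smooth distributions. Singularities at impurity levels are familiar from binary alloys [10]. Sums of uniform variables with geometric weights are a classical source of smooth non-analytic functions [11]. The new steps are an integration by parts that can be repeated at the sharp edges of the distribution while controlling the wavefunction, and a proof that the resulting terms do not cancel.

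Section II defines the model and states the two main results. Section III derives the shape of the corner at large disorder, and Section IV summarizes. Smoothness is proved in Appendices A and B, and the singularity in Appendices C–E.

## II. Anderson Model and Bounded Probability Distributions

We take unit hopping and independent site energies $\epsilon_j$ with density $P$. After the substitution $\psi_j\to(-1)^j\psi_j$, the eigenvalue equation is

$$\psi_{j-1}+\psi_{j+1}=u_j\psi_j,\qquad u_j=E-\epsilon_j. \tag{1}$$

We assume that $P$ vanishes outside $[-w/2,w/2]$, is monotone on each of finitely many intervals, and lies in $L^{1+\sigma}$ for some $\sigma>0$. This covers $P\propto(1-4\epsilon^2/w^2)^\nu$ for every $\nu>-1$, and hence the uniform, semicircular and inverse-power-law examples of Ref. [2].

On the open chain $[-N,N]$, let

$$\rho_N(E)=\mathbb E\sum_\psi\psi_0^2\,\delta(E-E_\psi),\qquad J_N(E)=\mathbb E\sum_\psi\psi_0^4\,\delta(E-E_\psi), \tag{2}$$

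where the sums run over normalized eigenstates. Appendix A shows that these converge to functions $\rho$ and $J$, exponentially in the distance from site 0 to the ends. Spatial averages therefore have the same limits, and so do rings. The averaged IPR in the thermodynamic limit is $I=J/\rho$.

**Theorem 1.** *For every such $P$, the functions $\rho$ and $J$ are infinitely differentiable on the real line. Hence $I$ is infinitely differentiable wherever $\rho>0$.*

For the uniform distribution, $\rho$ is bounded below by a positive constant on compact subsets of $|E|<w/2+2$ [12]. In that case $I$ is smooth throughout the open band, for every $w>0$.

To state the second result, put

$$w=2\sinh\kappa,\qquad\lambda=e^\kappa,\qquad E_*=\sqrt{w^2+4}-\frac w2=\frac w2+\frac2\lambda. \tag{3}$$

If $\epsilon_0=w/2$ and all other $\epsilon_j=-w/2$, Eq. (1) has the bound state $\psi_j\propto\lambda^{-|j|}$ at $E=E_*$. Its IPR is

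$$I_*=\tanh^2\kappa\,\coth2\kappa=1-O(w^{-2}). \tag{4}$$

**Theorem 2.** *There are absolute constants $w_0$ and $C$ with the following property. Let $P$ be uniform with $w\ge w_0$, and let $X$ be any of $\rho$, $J$, $I$. For all sufficiently large $k$ and all $\delta$ with $\lambda^{-k/2}\le\delta\le1/(k+1)$,*

$$C^{-k}e^{\kappa k^2/2}\le\max_{|E-E_*|\le\delta}\left|\frac{d^kX}{dE^k}\right|\le C^ke^{\kappa k^2/2}. \tag{5}$$

*In particular, $X$ is not analytic at $E_*$, and satisfies no Gevrey bound $|X^{(k)}|\le K^{k+1}(k!)^s$ in any neighborhood of it. By symmetry the same holds at $-E_*$.*

The following picture explains Eq. (5). Each energy derivative pins one more site energy at an edge of the distribution. Since $\partial E/\partial\epsilon_j=\psi_j^2$, pinning site $j$ produces a factor $1/(w\psi_j^2)$. The product of $k$ such factors is largest for the most rapidly decaying state. Near $E_*$ this is the bound state above, for which the product is about $\lambda^{k^2/2}$. Two sites can supply only two such factors, which is why a kink appears in that model. In the infinite chain there is always another site.

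## III. Results at Large Disorder

A smooth curve can look like a corner if it bends within a narrow interval. Here the interval has width of order $1/w$.

**Proposition.** *For the uniform distribution, as $w\to\infty$ and uniformly for bounded $x$,*

$$\rho\Big(\frac w2+\frac xw\Big)=\frac{\Omega(x)+o(1)}{w},\qquad I\Big(\frac w2+\frac xw\Big)=1-\frac{\pi+o(1)}{w\,\Omega(x)}, \tag{6}$$

*where $\Omega(x)=1$ for $x\le2$, and $\Omega(x)=2/x+2\ln(x-1)/x^2$ for $x\ge2$.*

*Proof.* Fix $E$. Let $a_j$ solve Eq. (1) at all sites except 0, with both boundary conditions and with $a_0=1$. Put

$$g_\pm=a_{\pm1},\qquad S=\sum_{j\ne0}a_j^2,\qquad\Phi=E-g_+-g_-.$$

An eigenstate with $\psi_0\ne0$ occurs at $E$ exactly when $\epsilon_0=\Phi(E)$, and $\Phi'=1+S=\psi_0^{-2}$. Changing variables from $\epsilon_0$ to $E$ gives the standard spectral averaging formulas

$$\rho_N=\mathbb E\,P(\Phi),\qquad J_N=\mathbb E\,\frac{P(\Phi)}{1+S}. \tag{7}$$

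The variables $g_\pm$ are independent. Each has the form $g=1/(u-g')$, where $g'$ is the same quantity one site further out and is independent of $u$.

At $E=w/2+x/w$, the function $wP(\Phi)$ is the indicator of

$$x/w\le g_++g_-\le w+x/w.$$

As $w\to\infty$, $g'\to0$ in probability, so $wg\to1/U$ in law, with $U$ uniform on $[0,1]$. Thus $w\rho_N\to\mathrm{Prob}(1/U_1+1/U_2\ge x)=\Omega(x)$.

Next, $w(\rho_N-J_N)$ is the mean of the same indicator times $S/(1+S)$. Integrating successively over $\epsilon_1,\epsilon_2,\dots$ gives $\mathbb E|a_j|^{3/4}\le(Cw^{-3/4})^{|j|}$. We may therefore replace $S/(1+S)$ by $\sum_\pm g_\pm^2/(1+g_\pm^2)$, with error $O(w^{-3/2})$.

The density of $z=1/g_+$, multiplied by $w$, is at most 1 and tends to the indicator of $z>0$. For fixed $z>0$ the constraint on $g_++g_-$ holds with probability tending to 1. By dominated convergence,

$$w^2(\rho_N-J_N)\to2\int_0^\infty\frac{dz}{1+z^2}=\pi.$$

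All estimates are uniform in $N$, so they pass to the continuous limits $\rho$ and $J$. ∎

The limiting curve is flat up to $x=2$, and its slope in $E$ then falls towards $-\pi/2$. The point $x=2$ corresponds to $E_*=w/2+2/w+O(w^{-3})$, whereas the two-site energy $E_2$ corresponds to $x=1$. The shift doubles because a site in the chain has two neighbors.

Equations (4) and (6) also give a fact needed in Appendix E:

$$I(E_*)\ne I_*\quad\text{for large }w. \tag{8}$$

## IV. Conclusions

The question left open in Ref. [2] has a two-part answer. The slope discontinuity disappears in the thermodynamic limit, for every disorder strength and all power-law edges. For large uniform disorder a non-analyticity persists, as an essential singularity at $\pm E_*$ whose strength is given by Eq. (5). At large $w$ this energy marks the start of the downturn of the IPR.

We have not computed $w_0$, and do not claim that Theorem 2 covers the values $w=4.5$ and $6$ simulated in Ref. [2]. Theorem 1 does cover them. We have not examined the bound states of larger clusters, or higher dimensions.

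## Appendix A: The Thermodynamic Limit

In this appendix the constants $c,C>0$ may depend on $P$.

Write $P=\int_0^\infty\mathbf 1_{\{P>h\}}\,dh$. Each level set consists of a bounded number of intervals. Thus $\epsilon_j$ can be sampled by first choosing a random interval and then a uniform point in it, and

$$\mathrm{Prob}(\text{length}\le\delta)\le C\int_0^\infty\min(\delta,h^{-1-\sigma})\,dh\le C\delta^c. \tag{A1}$$

It follows that $P$ is within $C\delta^c$ in $L^1$ of its mollification on the scale $\delta$. The mollification has Lipschitz constant at most $C\delta^{-2}$.

We use one result on transfer matrices ([13], Lemma 5.1; see also [14]). For $E$ in a compact interval, there are $s,c,C>0$ such that the product $T_n$ of $n$ transfer matrices satisfies

$$\mathbb E\,|T_nv|^{-s}\le Ce^{-cn}\quad\text{for every unit vector }v. \tag{A2}$$

**Lemma 1.** *Attach one site, with any energy in $[-w/2,w/2]$, to an end of the chain at distance $N$ from site 0. The functions in Eq. (7) change by at most $Ce^{-cN}$ in $L^1(dE)$.*

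*Proof.* Let $v_j$ and $v_j'$ be the vectors of amplitudes on the bond $(j,j+1)$ for the two half-chains, normalized by $|v_0|=|v_0'|=1$. Their directions at $j$ are independent of $\epsilon_1,\dots,\epsilon_j$.

Fix a small $\eta>0$. By Eq. (A2) and Markov's inequality, $|v_j|,|v_j'|\le e^{-cj}$ for all $j\ge\eta N$, apart from an event of exponentially small probability. Here $c$ does not depend on $\eta$.

The Wronskian is conserved, so $|v_0-v_0'|\le Ce^{-2cN}$ for a suitable choice of sign. This difference grows by at most a constant factor per site. For small $\eta$ it is thus exponentially small for all $j\le\eta N$. Also $\mathrm{Prob}(|g_+|>K)\le CK^{-c}$, so we may return to the normalization $a_0=1$. Hence $g_+$ and $S$ change by at most $e^{-cN}$, outside an event of probability $Ce^{-cN}$.

The change of variables leading to Eq. (7), together with $\sum_\psi\psi_0^2=1$, gives $\int f(\Phi(E))\,dE=\int f$ for every $f\ge0$. Replacing the factor $P$ in Eq. (7) by its mollification therefore costs at most $C\delta^c$ in $L^1$. Taking $\delta=e^{-c'N}$ with $c'$ small proves the lemma. ∎

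Summing over added sites gives exponential convergence to $\rho$ and $J$, whatever law in $[-w/2,w/2]$ is used for the two end sites. It also gives exponential convergence in probability of $g_\pm$. On a ring, $a_j$ is the sum of the two solutions that decay away from site 0 in opposite directions, and the same estimates give the same limit.

## Appendix B: Integration by Parts and Proof of Theorem 1

We first take $P$ uniform. We modify the two end sites by inserting a weight $\beta(\epsilon_{-N})\beta(\epsilon_N)$, where $\beta\ge0$ is smooth, has mean 1, and vanishes near $\pm w/2$.

A *face* is a set $A$ of interior sites whose energies are held fixed. These sites are *pinned*, and the others are *free*. For a weight $f$ and a test function $\varphi$, write

$$\langle f,\varphi\rangle_A=\mathbb E_A\sum_\psi f\,\varphi(E_\psi),$$

where $\mathbb E_A$ averages over the free sites. We start from $A=\emptyset$ and the weight

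$$F=(b_1\psi_0^2+b_2\psi_0^4)\,\beta(\epsilon_{-N})\beta(\epsilon_N).$$

Then $\langle F,\varphi\rangle_\emptyset=\int X_N\varphi\,dE$, where $X_N$ converges exponentially in $L^1$ to $X=b_1\rho+b_2J$.

Let $Y=\sum_{j\notin A}Y_j\,\partial/\partial\epsilon_j$, with coefficients depending on the eigenstate, satisfy $YE_\psi=\sum_jY_j\psi_j^2=1$. Integration by parts gives

$$\langle f,\varphi'\rangle_A=\frac1w\sum_{j\notin A}\sum_\pm\pm\langle fY_j,\varphi\rangle_{A\cup\{\epsilon_j=\pm w/2\}}-\langle Yf+f\operatorname{div}Y,\varphi\rangle_A. \tag{B1}$$

We call the boundary terms *pinning steps* and the last term a *bulk step*. Because of $\beta$, the end sites are never pinned. Iterating Eq. (B1) produces a sum over *histories* of steps.

### The vector field

Put $B=w+2$, so that $|u_j|<B$. Let $\alpha_j\in[0,1]$ be a smooth function of $|\psi_j/\psi_{j-1}|$, equal to 0 below $1/(4B)$ and to 1 above $1/(2B)$. By Eq. (1):

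- On the support of $\alpha_j$ the site is *open*: $|\psi_{j\pm1}|\le5B|\psi_j|$.
- On the support of $1-\alpha_j$ the site is a *node*: $|\psi_j|\le|\psi_{j-1}|/(2B)$ and $\frac12\le|\psi_{j+1}/\psi_{j-1}|\le\frac32$.

Two adjacent sites cannot both be nodes, and an end site is never a node.

For free sites $a<b$, define

$$\omega_{ab}=\alpha_a\alpha_b\prod_{\substack{a<l<b\\ l\notin A}}(1-\alpha_l),\qquad Q_{ab}=\frac{\sum_{i\in A\cap(a,b)}\psi_i^2}{\psi_a^2+\psi_b^2}.$$

Call $(a,b)$ a *cell* if its interior contains a pinned site and no two adjacent free sites. For every pinned $i$, the sum of $\omega_{ab}$ over the cells containing $i$ telescopes to 1. Therefore

$$Y=\sum_{j\notin A}\frac{\partial}{\partial\epsilon_j}+\sum_{\text{cells}}\omega_{ab}Q_{ab}\Big(\frac{\partial}{\partial\epsilon_a}+\frac{\partial}{\partial\epsilon_b}\Big) \tag{B2}$$

satisfies $YE_\psi=1$. All its coefficients are positive.

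Write $(\psi_l,\psi_{l+1})=R_l(\cos\theta_l,\sin\theta_l)$. Varying Eq. (1) gives the Wronskian identity $R_l^2\,\delta\theta_l=\sum_{j\le l}\psi_j^2\,\delta u_j$. For the field (B2) it reads

$$Y\theta_l=\sum_{a\le l<b}\omega_{ab}\,\frac{\psi_b^2\sum_{i\in A\cap(a,l]}\psi_i^2-\psi_a^2\sum_{i\in A\cap(l,b)}\psi_i^2}{(\psi_a^2+\psi_b^2)R_l^2}. \tag{B3}$$

Thus $Y$ changes amplitude ratios only inside cells. No small energy denominators from distant resonances occur.

### Bounds on the steps

Treat $\xi=(E,\epsilon,\theta)$ as independent variables. All weights and components of $Y$ are functions of $\xi$ through

$$\frac{R_{l+1}^2}{R_l^2}=\sin^2\theta_l+(u_{l+1}\sin\theta_l-\cos\theta_l)^2,\qquad\psi_l^2=R_l^2\cos^2\theta_l,\qquad\sum_lR_l^2=2.$$

The divergence can be expressed in the same way. Eigenstates are the solutions of the constraints

$$\mathcal C_j:=\theta_j-\arctan(u_j-\cot\theta_{j-1})=0\pmod\pi,\qquad|j|\le N,$$

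with $\theta_{-N-1}=\pi/2$ and $\theta_N=0$. These constraints are analytic modulo $\pi$. By the Wronskian identity, $\sum_\psi\int d\epsilon$ is integration against $R_N^{-2}\prod_j\delta(\mathcal C_j)\,d\xi$.

The fields $V_j=\sin^2\theta_j\,\partial_{\theta_j}+\partial_{\epsilon_j}+\partial_{\epsilon_{j+1}}$ for $j<N$, and $V_N=\partial_{\epsilon_N}$, satisfy $V_j\mathcal C_i=\delta_{ij}$ on eigenstates. Since $Y$ is tangent to the constraint surface,

$$\operatorname{div}Y=\sum_\nu\frac{\partial(Y\xi_\nu)}{\partial\xi_\nu}-\sum_jV_j(Y\mathcal C_j)+Y\ln R_N^{-2}. \tag{B4}$$

Take $N$ large, depending on $w$. We call $f^\#$ a *majorant* of $f$ if

$$|\partial_\xi^\gamma f|\le N^{C|\gamma|}f^\#$$

at the eigenstates considered, for $|\gamma|\le N$ and an absolute constant $C$. All cutoffs, and $\beta$, are chosen in the Gevrey class of order 2. The Leibniz and chain rules give the following facts.

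- A cutoff has the indicator of its support as a majorant.
- $R_l^2/R_{l'}^2$ is its own majorant, and $R_l^2$ is a majorant of $\psi_l^2$.
- Majorants add and multiply. A product of $r$ factors only multiplies the base $N^C$ by $r$.
- If a function is its own majorant, so is its reciprocal.
- A majorant may be reduced by a $w$-dependent factor, provided it still bounds $|f|$.

In particular, $\psi_a^2$ is its own majorant when $a$ is open. Hence $\omega_{ab}Q_{ab}$ has the majorant

$$\bar Q_{ab}=\mathbf 1_{\operatorname{supp}\omega_{ab}}\,\frac{\sum_{a\le i\le b}\psi_i^2}{\psi_a^2+\psi_b^2}, \tag{B5}$$

and $Y_j^\#=1+\sum\bar Q_{ab}$, summed over the cells with an end at $j$.

Let $\Gamma\ge1$ bound the majorants of all components $Y\xi_\nu$. A pinning step multiplies the majorant of the weight by $Y_j^\#/w$. By Eq. (B4), a bulk step multiplies it by at most $N^C\Gamma$. After $s\le N/2$ steps the base is at most $(s+1)N^C$, and at most $s$ orders of differentiation have been used. The exponent $C$ therefore does not grow during the iteration.

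With $m$ pinned sites a cell has at most $2m+3$ sites, so $\Gamma\le N^CC_w^{m+1}$, where $C_w$ depends only on $w$. Taking $k$ steps with $\varphi=e^{-itE}$ bounds the Fourier transform:

$$|\hat X_N(t)|\le N^{Ck}C_w^{k^2}|t|^{-k},\qquad1\le k\le N/2. \tag{B6}$$

### Proof of Theorem 1

For general $P$, keep the smooth law at the two end sites. At the other sites, condition on the random intervals of Eq. (A1). Fix $k$, let $|t|$ be large, and take $N=\lceil\ln^2|t|\rceil$ and $\delta=|t|^{-1/2}$.

Treat every site whose interval is shorter than $\delta$ as pinned from the start, by conditioning on its energy. The probability of more than $k$ such sites is at most $(CN\delta^c)^k$. On that event we use the fact that $\sum_\psi|F|$ is bounded.

Otherwise, apply Eq. (B1) $k$ times on the conditioned intervals. The factor $1/w$ becomes an inverse interval length, which is at most $1/\delta$. Together with Lemma 1, this gives

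$$|\hat X(t)|\le Ce^{-cN}+(CN\delta^c)^k+C_{k,w}N^{Ck}(\delta|t|)^{-k}.$$

Since $k$ is arbitrary, $\hat X$ decays faster than any power. Hence $\rho$ and $J$ are smooth. ∎

## Appendix C: The Upper Bound

From now on $P$ is uniform, $w$ is large, $k$ is large depending on $w$, and $N=k^3$. Test functions satisfy $|\varphi|\le1$ and are supported in $|E-E_*|\le1/k$.

The letter $C$ denotes absolute constants, while $c$ and the constants in $O(\cdot)$ may depend on $w$. The letter $Z$ denotes factors of size $\exp O(\ln^2k)$. Put

$$\Lambda=\lambda^2,\qquad c_m=\frac{\Lambda^{\lceil m/2\rceil}}{w},\qquad M_k=\prod_{m=0}^{k-1}c_m=\frac{\Lambda^{\lfloor k^2/4\rfloor}}{w^k}. \tag{C1}$$

Up to a factor $C^{\pm k}$, $M_{k+1}$ equals $e^{\kappa k^2/2}$.

A pinned site is *upper* if its energy is $w/2$, and *lower* if it is $-w/2$. A face is *centered*, with radius $n$, if $A=[i-n,i+n]$, site $i$ is upper, and all the others are lower.

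**Lemma 2.** *On a face with $m\le k$ pinned sites, one may take $\Gamma\le N^Cc_m$, and*

$$\frac1w\sum_j\sup Y_j^\#\le Cc_m+CN^2. \tag{C2}$$

*If $m$ is odd and the face is not centered, Eq. (C2) holds in the improved form with $c_m/\Lambda$ in place of $c_m$.*

*Proof.* Work on the support of $\omega_{ab}$, where $a,b$ are open and the free sites between them are nodes. As $l$ moves through the cell in either direction, $R_l$ falls by at most the following factors:

- $C\lambda^r$ across $r\le k$ consecutive lower sites, since there $|u-\lambda-\lambda^{-1}|\le1/k$;
- 2 across an upper site, since there $|u|\le3/\lambda$;
- $C$ across a node together with the site after it. The amplitude on that site is itself at least $1/C$ times the starting $R_l$.

Passing from the last bond to $|\psi_a|$ or $|\psi_b|$ costs at most $C\lambda$.

For large $\lambda$, any stretch containing $r$ pinned sites therefore costs at most $C\lambda^r$. For $i\le l$, the majorant of a term in Eq. (B3) is at most

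$$\frac{R_i}{|\psi_a|}\cdot\frac{R_i}{R_l}\cdot\frac{|\psi_b|}{R_l}.$$

The three ratios involve disjoint stretches, so their product is $O(\lambda^m)$. The case $i>l$ is symmetric. This bounds $\Gamma$.

At a lower site or a node, $|\psi_j|\le(C/\lambda)(|\psi_{j-1}|+|\psi_{j+1}|)$. Such sites therefore carry at most half of the sum in Eq. (B5), so

$$\bar Q_{ab}\le2+2\sum_{i\text{ upper in }(a,b)}\frac{\psi_i^2}{\psi_a^2+\psi_b^2}.$$

Fix an upper site $i$ in the cell. Let $m_R$ be the number of pinned sites in $(i,b)$. Let $d_R$ count the sites in $(i,b]$ that are upper or immediately follow a node. The list above gives

$$|\psi_i|\le C^{1+d_R}\lambda^{m_R+1-d_R}|\psi_b|, \tag{C3}$$

and there is a corresponding bound on the left.

The two exponents of $\lambda$ add up to $m+1-\Delta$, where $\Delta$ is $d_L+d_R$ plus the number of pinned sites outside the cell. Using the smaller exponent,

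$$\frac{\psi_i^2}{\psi_a^2+\psi_b^2}\le C^{1+\Delta}\Lambda^{\lfloor(m+1-\Delta)/2\rfloor}.$$

A given $\Delta$ allows at most $\Delta+1$ upper sites on the face, and at most $\Delta$ free sites inside the cell. It thus arises from at most $(\Delta+1)^3$ triples $(i,a,b)$. Summing over $\Delta$ proves Eq. (C2).

For odd $m$, the terms with $\Delta\ge1$ gain a factor $1/\Lambda$. If $\Delta=0$, then $A$ is an interval with one upper site. The same gain occurs unless that site is in the middle. ∎

**Lemma 3.** *Suppose that $m$ pinning steps have produced a term with majorant at most 1. Continue with the field (B2) until $k$ steps have been made in all. The result is at most*

$$ZC^{k-m}M_k/M_m. \tag{C4}$$

*Restricting to histories on which the improved form of Eq. (C2) applies at $\tau$ prescribed odd sizes in $[m,k)$ gains a factor $\Lambda^{-\tau}$. Restricting to histories whose next step is a bulk step gains a factor $\lambda^{-(k-m)}$.*

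*Proof.* Consider the histories with $b$ bulk steps. These steps can be placed in at most $k^b$ ways, and each costs at most $N^Cc_{k-b}$. They replace the factors $c_{k-b},\dots,c_{k-1}$, and at most $b$ of the prescribed sizes are not reached.

The net change relative to $b=0$ is at most $N^{Cb}\lambda^{-b^2/2}$, whose sum over $b$ is $Z$. The terms $CN^2$ in Eq. (C2) and the number of eigenstates contribute another $Z$. Finally, a bulk step at size $m$ replaces $c_{k-1}$ by $N^Cc_m$. ∎

Call a term *spoiled* if it has just made a bulk step, or if the improved bound applies at all larger odd sizes. The second condition holds, for example, once two upper sites are pinned. A spoiled term obeys Eq. (C4) with $C/\lambda$ in place of $C$.

Taking $m=0$ in Lemma 3 gives

$$\int_{|E-E_*|<1/k}|X_N^{(k)}|\,dE\le C^kM_k.$$

The same holds with $k+1$ in place of $k$ on the same chain. Together, these two bounds give $|X_N^{(k)}|\le C^kM_{k+1}$ for $|E-E_*|\le1/(k+1)$.

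To pass to the infinite chain, take the geometric mean of Lemma 1 and Eq. (B6) at order $2k+6$. For $N'\ge N$,

$$|\hat X_{N'+1}(t)-\hat X_{N'}(t)|\le e^{-cN'}N'^{\,Ck}C_w^{k^2}(1+|t|)^{-k-3}.$$

Summing over $N'\ge k^3$ shows that

$$\sup_E|X^{(k)}-X_N^{(k)}|\to0\quad\text{as }k\to\infty. \tag{C5}$$

This proves the upper bound in Eq. (5) for $\rho$ and $J$.

## Appendix D: The Half-Infinite Chain

This appendix shows that the outermost steps of the expansion do not cancel. Set $E=E_*$. Let $z=1/g$ be the amplitude ratio of the half-infinite chain, and define $y$ by

$$z=\frac1\lambda+\frac w{1+y}. \tag{D1}$$

Pure decay as $\lambda^{-j}$ corresponds to $y=0$. The recursion $z=u-1/z'$ becomes

$$\frac1{1+y}=\frac1{1+y'/\Lambda}-U, \tag{D2}$$

where $U$ is uniform on $[0,1]$, and $y'$ is independent of $U$ and has the same law as $y$.

Let $p$ be the density of $y$. Fix a cutoff $\chi$ with values in $[0,1]$, equal to 1 on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Put

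$$\Pi(y)=\prod_{s\ge1}(1+y\Lambda^{-s})^{-2},\qquad h=\chi\Pi p,\qquad\hat h(r)=\int h(y)e^{-iry}\,dy.$$

**Lemma 4.** *For every large integer $K$, there are $r\in[\Lambda^{K/4},\Lambda^{2K}]$ and an integer $q$ with $\Lambda^{q-1}\le r\le\Lambda^q$ such that*

$$|\hat h(r)|\ge\frac cK\,\Lambda^{q(q-1)/2}r^{-q}. \tag{D3}$$

*Proof.* Let $p^*$ be the density of $\eta=-\Lambda/y$. By Eq. (D2),

$$p(y)=\frac{D(y)}{(1+y)^2},\qquad D'(y)=\Lambda p(\Lambda y)-p^*(y+2), \tag{D4}$$

where $D(y)$ is the probability that $(1+y'/\Lambda)^{-1}-(1+y)^{-1}$ lies in $[0,1]$.

In the variable $\eta$, with $D^*(\eta)=D(-\Lambda/\eta)$ and $T(\eta)=\eta/(1-2\eta/\Lambda)$, this reads

$$p^*(\eta)=\frac{\Lambda D^*(\eta)}{(\Lambda-\eta)^2},\qquad\frac{dD^*}{d\eta}=\frac{p^*(\eta/\Lambda)}{\Lambda}-T'(\eta)\,p(T(\eta)). \tag{D5}$$

For $|1+y|\le\frac12$, $D(y)$ is the integral of $p^*$ from $y+2$ to $-1/y$. Hence in that range

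$$p(y)=-\frac1y\int_0^1p^*\Big(y+2-s\frac{(1+y)^2}{y}\Big)\,ds. \tag{D6}$$

*Upper bounds.* Put $\mu_n=K_0^{n+1}\Lambda^{n(n+1)/2}$, so that $\mu_{-1}=1$. We claim that, for a large absolute constant $K_0$,

$$|p^{(n)}|\le\mu_n\ \text{ on }\mathbb R,\qquad|p^{*(n)}|\le\mu_n\ \text{ on }[-2\lambda,2\lambda]. \tag{D7}$$

We use the following rule. Suppose $|f^{(j)}|\le b_j$ for $j\le n$, with $b_j/j!$ nondecreasing. Suppose also that $a$ and $\mathcal T'$ are holomorphic and bounded by an absolute constant on a disc of fixed radius about the point considered. Then

$$|(a\cdot f\circ\mathcal T)^{(n)}|\le C^{n+1}b_n.$$

This is Cauchy's estimate, applied with $f$ replaced by its Taylor polynomial.

Assume Eq. (D7) below order $n$. The rule and Eq. (D5) give $|p^{*(j)}|\le C^{j+1}\mu_{j-1}$ for $j\le n$. Applying the rule to Eq. (D6), and to $p(y)=\Lambda y^{-2}p^*(-\Lambda/y)$, gives $|p^{(n)}|\le C^{n+1}\mu_{n-1}$ for $|1+y|\le\frac12$ and for $|y|\ge\lambda$.

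For the remaining $y$, Eq. (D4) gives $|D^{(j)}|\le2\Lambda^j\mu_{j-1}$. The Leibniz rule then gives

$$|p^{(n)}|\le8\Lambda^n\mu_{n-1}\sum_{j\ge0}(j+1)(2/\Lambda)^j\le9\Lambda^n\mu_{n-1}.$$

Since $\mu_n=K_0\Lambda^n\mu_{n-1}$, the induction closes when $K_0$ and $\Lambda$ are large. The same argument covers $n=0$ and establishes the existence of each derivative.

*Lower bound.* Let $b_n=p^{(n)}(\Lambda^{-n})/\Lambda^{n(n+1)/2}$. Differentiate Eq. (D4) at $y=\Lambda^{-n}$, and bound all terms but the leading one by Eq. (D7). This gives

$$|b_n-(1+\Lambda^{-n})^{-2}b_{n-1}|\le Cn(K_0/\Lambda)^n.$$

Since $p\le(1+y)^{-2}$,

$$b_0=\tfrac14\,\mathrm{Prob}(-\Lambda/3\le y'\le\Lambda)\ge\tfrac14-C/\Lambda.$$

Hence $b_n\ge\frac15$ for all $n$ when $\Lambda$ is large.

The terms in which derivatives fall on $\Pi$ are $O(n\mu_{n-1})$. For large $K$ we therefore have $h^{(K)}(\Lambda^{-K})\ge\Lambda^{K(K+1)/2}/6$, and so

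$$\int_0^\infty r^K|\hat h(r)|\,dr\ge\tfrac12\Lambda^{K(K+1)/2}.$$

The range $r<\Lambda^{K/4}$ contributes $O(\Lambda^{K(K+1)/4})$. By Eq. (D7) at order $2K+2$, the range $r>\Lambda^{2K}$ contributes $\exp O(K\ln K)$. Some $r$ between these limits thus satisfies

$$|\hat h(r)|\ge\frac cK\,\Lambda^{K(K+1)/2}r^{-K-1}.$$

The quantity $\Lambda^{j(j-1)/2}r^{-j}$ is smallest at $j=q$. Comparing $j=K+1$ with $j=q$ proves Eq. (D3). ∎

## Appendix E: The Lower Bound

Apply Lemma 4 with $K=\lfloor k^{1/3}\rfloor$. Choose $\ell\in\{2q,2q+1\}$ so that $k-\ell=2n_f+1$ is odd. Then $\ell$ is of order $k^{1/3}$. Put

$$t=\frac{r\Lambda^{n_f+1}}{w\tanh\kappa},\qquad\delta=k\Lambda^{-n_f},\qquad\varphi(E)=\chi\Big(\frac{E-E_*}{\delta}\Big)e^{-it(E-E_*)}.$$

We expand $\langle F,\varphi^{(k)}\rangle_\emptyset$ by Eq. (B1). The main terms are stopped after $k-\ell$ steps. All others are carried to $k$ steps and bounded by Lemma 3. A contribution is called *negligible* if it is $O(3^{-k}M_k)$.

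### Centered faces

Consider a centered face of radius $n\le k/2$, with $n$ of order $k$, and count sites from its center. Define $y_\pm$ by Eq. (D1) with $z=\psi_{\pm n}/\psi_{\pm(n+1)}$. On $|y_\pm|<\frac34$, the energy and the ratios $\psi_{\pm j}/\psi_0$ for $0\le j\le n+1$ are holomorphic functions of $(y_+,y_-)$, and

$$E-E_*=w\tanh\kappa\;\Lambda^{-n-1}(y_++y_-)+O(k\Lambda^{-2n}), \tag{E1}$$

$$\psi_{\pm j}/\psi_0=\lambda^{-j}(1+y_\pm\Lambda^{j-n-1})\,[1+O(k\Lambda^{-n})]. \tag{E2}$$

To see this, write $E+w/2=\mu+1/\mu$ with $\mu$ near $\lambda$. On each side the solution is proportional to $\mu^{-j}(1+\tilde y_\pm\mu^{2(j-n-1)})$, where $\tilde y_\pm=y_\pm+O(|E-E_*|)$. The equation at the center is then

$$\mu-\mu^{-1}-w=(\mu-\mu^{-1})(\tilde y_++\tilde y_-)\mu^{-2n-2}+O(\Lambda^{-2n}).$$

The left side has a simple zero at $E_*$, with slope $\coth\kappa$. Rouché's theorem gives a unique root in $|E-E_*|\le1/k$, and Eqs. (E1) and (E2) follow.

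Inserting $1-\chi(y_+)\chi(y_-)$ spoils a term. Indeed, $|y_+|\ge\frac14$ implies $|z-\lambda|\ge w/5$. On any larger centered face, site $n+1$ is lower, and Eq. (1) then gives $R_n\le C|\psi_{n+2}|$. Two sites are thus crossed at constant cost, and the exponent in Eq. (C3) drops by 2. The same holds for $y_-$.

### Step 1: reaching a centered face

Use the field (B2). Stop a history the first time it reaches, by pinning steps alone, a centered face whose size $2n_1+1$ lies in $[k/4,k/2]$.

A history that is not stopped either makes a bulk step within the first $k/2$ steps, or obeys the improved bound at every odd size in that range. By Lemma 3 these histories contribute at most $ZC^k\lambda^{-k/4}M_k$, which is negligible.

In each stopped term insert $\chi(y_+)\chi(y_-)$. The complementary part is spoiled, and negligible. Write

$$G_n=(\chi\Pi)(y_+)\,(\chi\Pi)(y_-)$$

at radius $n$. Each stopped history now has a weight $Ff_1G_{n_1}$. Here $f_1$ is the product of its factors $Y_j/w$, divided by $\Pi(y_+)\Pi(y_-)$. The number of lower sites is even, so all these terms have a plus sign and $f_1\ge0$.

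### Step 2: enlarging the face

From a centered face of radius $n$, make two steps with the field

$$Y=\sum_{l\notin A}\frac{\partial}{\partial\epsilon_l}+\frac{\sum_{i\in A}\psi_i^2}{\psi_j^2}\,\frac{\partial}{\partial\epsilon_j},$$

first with $j=n+1$ and then with $j=-n-1$. On the support of $G_n$, Eq. (E2) gives

$$Y_j/w=\coth\kappa\;c_{2n+1}(1+y_\pm)^{-2}\,[1+O(k\Lambda^{-n})].$$

By the Wronskian identity and Eq. (E2), we again have $\Gamma\le N^Cc_{2n+1}$. Keep the term in which both sites are pinned as lower sites, and insert the cutoffs at radius $n+1$.

The old and new variables are related by $y_\pm=y_\pm'/\Lambda+O(\Lambda^{-n})$, so the old cutoffs equal 1. Also $\Pi(y'/\Lambda)(1+y'/\Lambda)^{-2}=\Pi(y')$. The two steps therefore make the replacement

$$G_n\longrightarrow(\coth\kappa\;c_{2n+1})^2\,G_{n+1}. \tag{E3}$$

The discarded terms are of two kinds.

- Bulk steps, upper pins at $j$, and complements of the new cutoffs are spoiled.
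- Pins at other sites, and the remainder in Eq. (E3), have majorants smaller by a factor $N^C\Lambda^{-n}$.

For the remainder we use the fact that a term depends only on the values of its weight on the face. There the remainder is a small holomorphic function of $y_\pm'$ times the cutoffs, and Cauchy's estimate supplies the majorant.

Repeat up to radius $n_2=\lfloor3k/8\rfloor$. The terms discarded so far total at most $ZC^k\lambda^{-k/4}M_k$, and are negligible.

### Step 3: freezing the early weight

The function $f_1$ involves only sites within $n_1+3$ of the center. Its bounds hold for any real solution of Eq. (1) on those sites.

At radius $n_2$, Eqs. (E1) and (E2) show that the arguments of $f_1$ differ from their bound-state values by holomorphic functions of $y_\pm$ of size $O(\Lambda^{-k/8})$. By the chain rule, replacing $f_1$ by its bound-state value leaves a remainder whose majorant is smaller by $N^C\Lambda^{-k/8}$. This is negligible.

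After summing over histories, each center carries the weight $W_nFG_n$ at $n=n_2$. The number $W_n$ is a sum of nonnegative terms. It is the same for every center whose face fits inside the chain.

One history pins the sites $0,1,-1,2,-2,\dots$ in that order. On the bound state all $\alpha_j=1$, and the step of this history at size $m$ has $Y_j/w\ge c_m/2$. Hence

$$W_n\ge2^{-k}M_{2n+1}. \tag{E4}$$

Continue Step 2 up to radius $n_f$. By Eq. (E3), $W_n/M_{2n+1}$ increases with $n$. Put

$$\mathcal W=W_{n_f}M_k/M_{2n_f+1}\ge2^{-k}M_k.$$

By Lemma 3, the terms discarded between $n_2$ and $n_f$ total at most

$$Z\,\mathcal W\sum_{n=n_2}^{n_f}\big[(C/\lambda)^{k-2n}+C^k\Lambda^{-n}\big]\le Z\,2^{-\ell}\,\mathcal W. \tag{E5}$$

### Step 4: the main term

Take $n=n_f$. By Eq. (E1), $\varphi^{(\ell)}=(-it)^\ell e^{-it(E-E_*)}$ on the support of $G_n$. The two half-chains outside the face are free and independent.

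Wegner's estimate [8] states that, for independent site energies with bounded densities, an interval of length $\eta$ contains an eigenvalue with probability $O(N\eta)$. Apart from an event of probability $O(N\lambda^{-n/2})$, neither half-chain therefore has an eigenvalue within $\lambda^{-n/2}$ of $E_*$.

Their resolvents are then $O(\lambda^{n/2})$ for $|E-E_*|\le\delta$. Consequently $dy_\pm/dE=O(\lambda^n)$ wherever $|y_\pm|<\frac34$, and the weight of the eigenstate outside the face is $O(\lambda^{-n})$.

If $|y_\pm(E_*)|\le\frac23$, Eq. (E1) is a contraction in $E$ and yields exactly one eigenstate. Otherwise no eigenstate contributes, and the cutoffs evaluated at $E_*$ vanish as well.

Since $r=\exp O(k^{1/3})$, the following replacements each cost $O(e^{-ck})$:

- $y_\pm(E)$ by $y_\pm(E_*)$;
- the phase $t(E-E_*)$ by $r(y_++y_-)$;
- the eigenstate in $F$ by the bound state with the same center.

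Only centers within distance $k$ of the origin matter. For these, Appendix A lets us replace the law of $y_\pm$ by $p$. Summing over centers gives the main term

$$W_{n_f}(-it)^\ell\big[(b_1+b_2I_*)\,\hat h(r)^2+O(e^{-ck})\big]. \tag{E6}$$

By Eq. (D3), $|\hat h(r)|^2\ge\exp[-O(k^{2/3})]$, which dominates the error. Moreover,

$$\frac{M_k}{M_{2n_f+1}}=\Big(\frac{\Lambda^{n_f+1}}{w}\Big)^{\ell}\,\prod_{s=0}^{\ell-1}\Lambda^{\lfloor s/2\rfloor}.$$

The last product is $\Lambda^{q(q-1)}$ for $\ell=2q$, and $\Lambda^{q^2}$ for $\ell=2q+1$. In both cases Eq. (D3) gives

$$t^\ell|\hat h(r)|^2\ge\frac ck\,\frac{M_k}{M_{2n_f+1}}.$$

If $b_1+b_2I_*\ne0$, the modulus of (E6) is thus at least $c\mathcal W/k$. This dominates Eq. (E5) and all negligible terms, so

$$\Big|\int X_N^{(k)}\varphi\,dE\Big|\ge\frac ck\,2^{-k}M_k.$$

The support of $\varphi$ has length at most $\delta$, and $1/\delta\ge c_k\exp[-O(k^{1/3})]$. With Eq. (C5), we obtain

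$$\max_{|E-E_*|\le\lambda^{-k/2}}|X^{(k)}|\ge3^{-k}M_{k+1}. \tag{E7}$$

This applies to $X=\rho$ and $X=J$. By Eq. (8), it also applies to $X=J-I(E_*)\rho$.

### Step 5: the IPR

Let $B_k=C_0^k\lambda^{k^2/2}$ be the upper bound obtained in Appendix C for $\rho$ and $J$. Then $B_jB_{k-j}=\lambda^{-j(k-j)}B_k$, so

$$\sum_{0<j<k}\binom kjB_jB_{k-j}=O(k\lambda^{-k}B_k).$$

Differentiate $\rho I=J$, and recall that $\rho$ is bounded below near $E_*$. Induction on $k$ gives $I^{(k)}=O(B_k)$ for $|E-E_*|\le1/(k+1)$, which is the upper bound for $I$.

For $|E-E_*|\le\lambda^{-k/2}$, the same identity gives

$$\rho\,I^{(k)}=\big(J-I(E_*)\rho\big)^{(k)}+O(\lambda^{-k/2}B_k).$$

Since $C_0$ is absolute, the error is much smaller than the right side of Eq. (E7) once $w$ is large. This gives the lower bound for $I$ and completes the proof of Theorem 2. ∎
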